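\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ro}{\mathring{R}}
\newcommand{\Wo}{\mathring{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\hg}{\widehat{g}}

\begin{document}

\title[Positive energy near Eguchi--Hanson solitons]
{A local positive energy theorem for Eguchi--Hanson solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Eguchi--Hanson solitons of Clarkson and Mann are static vacuum spacetimes
with negative cosmological constant and negative mass. They exist in every odd
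dimension at least five, and are conjectured to have the least energy in their
asymptotic class. We prove this conjecture in a neighborhood of each of these
solitons. Any sufficiently close initial data set satisfying the dominant
energy condition has at least the energy of the soliton, and equality holds
only for slices of the soliton spacetime. The data need not be symmetric,
maximal or vacuum. The main step is the strict linear stability of the
associated Einstein warped product, which follows from a Hardy inequality for
transverse traceless tensors. For maximal data, only the conformal class is
required to be close to that of the soliton. The conjecture for arbitrary data
remains open.
\end{abstract}

\maketitle

\section{Introduction}

On a manifold $M$ of dimension $n$, an initial data set is a pair $(g,K)$
consisting of a Riemannian metric and a symmetric $2$-tensor. For the
cosmological constant $-n(n-1)/2$, its energy and momentum densities are
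given by
\[
2\mu=R_g+n(n-1)+(\tr K)^2-|K|^2,\qquad \mathsf{J}=\dv\bigl(K-(\tr K)g\bigr),
\]
where $R_g$ is the scalar curvature. The {\em dominant energy condition} is
the inequality $\mu\ge|\mathsf{J}|$.

We are concerned with data close to the following metrics. Let $B$ be a
product of complex projective spaces, of total complex dimension $m\ge1$, and
put $n=2m+2$. Let $g_B$ be the product of Fubini--Study metrics with
$\Ric=n\,g_B$, and $\omega$ its K\"ahler form. Let $M$ be the total space of a
line bundle over $B$ with first Chern class $-q\,c_1(B)$, where $q>1$. Its
circle bundle has a connection form $\eta$ with $d\eta=2\omega$ and fiber
period $4\pi/(qn)$. With $a=\sqrt{q^2-1}$, the metric
\begin{equation}\label{soliton}
g_0=\frac{dr^2}{V^2f}+r^2f\,\eta^2+r^2g_B,\qquad
V=\sqrt{1+r^2},\quad f=1-\frac{a^n}{r^n},
\end{equation}
extends smoothly over the zero section $r=a$, and $-V^2dt^2+g_0$ solves the
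vacuum Einstein equations. We call this spacetime an {\em Eguchi--Hanson
soliton}.

Clarkson and Mann \cite{cm1,cm2} derived such solitons from the Einstein
metrics of L\"u, Page and Pope \cite{lpp}. Their solitons are those with
$B=(\mathbb{CP}^1)^m$ and $q=p/2$, for an integer $p\ge3$. For $n=4$, the
boundary of $M$ at infinity is the round lens space $L(p,1)$. The mass is
negative, and Clarkson and Mann conjectured, first in spacetime dimension five
and then in all odd dimensions, that each soliton is the state of lowest
energy in its asymptotic class.

This is an analogue, for nontrivial circle bundles, of the conjecture of
Horowitz and Myers \cite{hm}. The Riemannian form of the latter was proved in
dimensions at most seven, under a topological hypothesis, by Brendle and Hung
\cite{bh}. Their slicing argument uses a torus at infinity. The spinorial
bounds of \cite{ra} do allow a lens space at infinity, but they require a spin
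structure which the soliton does not have.

Even the local question, for data near the soliton, has been open. For $n=4$,
Clarkson and Mann found that the potential term of the second order
Hamiltonian has a negative eigenvalue near the zero section. They compared it
with the gradient term on perturbations formed from a radial profile and the
corresponding eigenvector, and inferred perturbative stability. That comparison
does not estimate arbitrary perturbations, nor the terms of higher order.
Later work treats the evolution of data with $SU(2)\times U(1)$ symmetry
\cite{do} and scalar test fields \cite{dhkm}. A direct perturbative proof of
positivity of mass is known near hyperbolic space \cite{bcn}. Near the
Horowitz--Myers metrics, the same approach gave only partial results
\cite{bchmn}.

Our purpose is to answer the local question for all the solitons of Clarkson
and Mann. Fix $0<\alpha<1$ and $n/2<\delta<n$. Let
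$C^{l,\alpha}_\delta=V^{-\delta}C^{l,\alpha}$ be the weighted H\"older spaces
defined by $g_0$. If $h=g-g_0\in C^{2,\alpha}_\delta$, set
\begin{equation}\label{energy}
E(g)=\lim_{\rho\to\infty}\int_{r=\rho}
\bigl[V(\dv h-d\tr h)-h(\nabla V,\cdot)+(\tr h)\,dV\bigr](\nu).
\end{equation}
Here $\nu$ is the outward unit normal, and all operations refer to $g_0$. Up
to a positive normalization, $E(g)$ is the mass \cite{ch} of $g$ minus that of
$g_0$. The divergence of the integrand is $V(R_g+n(n-1))$ plus an integrable
term. Hence, under the dominant energy condition and with
$K\in C^{1,\alpha}_\delta$, the limit exists in $(-\infty,\infty]$.

\begin{Main}\label{A}
Suppose $q\ge3/2$. There is an $\varepsilon>0$ such that every initial data
set $(g,K)$ on $M$ satisfying the dominant energy condition and
\[
\|g-g_0\|_{C^{2,\alpha}_\delta}+\|K\|_{C^{1,\alpha}_\delta}<\varepsilon
\]
has $E(g)\ge0$. If $E(g)=0$, then $(g,K)$ is, up to a diffeomorphism, the data
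induced on a spacelike graph in the soliton $-V^2dt^2+g_0$.
\end{Main}

The condition $q\ge3/2$ holds for every soliton in \cite{cm1,cm2}. It also
holds for the solitons with boundary $S^{n-1}/\mathbb{Z}_p$, obtained from
$B=\mathbb{CP}^m$, when $p\ge3n/4$. We do not treat the range $1<q<3/2$, which
occurs only for other bases than $(\mathbb{CP}^1)^m$.

We emphasize that Theorem \ref{A} is local, and does not prove the conjecture
for large data or for other topologies. In an appendix we remove part of the
smallness assumption for maximal data: there, both $K$ and the conformal
factor of $g$ may be arbitrarily large.

The proof rests on a property of the Riemannian warped product
\[
X=(\mathbb{R}/\mathbb{Z})\times M,\qquad G_0=V^2dt^2+g_0 ,
\]
which is conformally compact and satisfies $\Ric=-nG_0$. Let $\Ro$ denote the
action of its curvature on symmetric $2$-tensors, with the sign for which
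$\Ro G_0=\Ric$. A symmetric $2$-tensor is {\em transverse traceless} if its
trace and divergence vanish.

\begin{Main}\label{B}
Suppose $q\ge3/2$. There is a $c>0$ such that every transverse traceless
tensor $h\in H^1(X)$ satisfies
\[
Q(h):=\int_X|\nabla h|^2-2\langle\Ro h,h\rangle\ \ge\ c\,\|h\|_{H^1}^2 .
\]
\end{Main}

The argument runs as follows. The line bundle structure splits the Weyl tensor
of $X$ into blocks with explicit eigenvalues. We add to $Q$ a suitable multiple
of Koiso's integral identity \cite{ko}, and estimate the gradient terms by the
projection method used for refined Kato inequalities \cite{cgh}. Theorem
\ref{B} then reduces to the positivity of two functions of two variables, each
affine in either variable.

Next, strict stability implies that $G_0$ locally maximizes the
Einstein--Hilbert action among metrics of the same scalar curvature. This
principle is well known (see \cite[Chapter 4]{be} and \cite{bcg}, and
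\cite{dkm} for the asymptotically hyperbolic case), and we prove the version
that we need. Finally, we attach to $(g,K)$ a warped product of this scalar
curvature, using the generalized Jang equation of Bray and Khuri \cite{bk}.
That equation has been applied to anti-de Sitter data in \cite{ck}. The energy
turns out to be a nonnegative integral minus the action of this warped product.

\section{Curvature of the warped product}

On the set $r>a$, whose complement in $X$ has measure zero, put
\[
x=a^n/r^n,\qquad z=1/r^2 .
\]
If $q\ge3/2$ then $a^2\ge5/4$, so that
\begin{equation}\label{range}
0<x\le1,\qquad 0<z\le\tfrac45\,x^{2/n}\le\tfrac45 .
\end{equation}
Write $G_0=ds^2+V^2dt^2+F^2\eta^2+r^2g_B$, where $F=r\sqrt f$ and $s$ is the
radial arclength. With a prime denoting $d/ds$,
\begin{equation}\label{ode}
r'=V\sqrt f,\qquad V'=F,\qquad F'=V(1+mx).
\end{equation}
Let $\nu$, $e$ and $\xi$ be the unit vectors in the directions of $s$, $t$ and
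the circle fiber. Then $TX=\VV\oplus\HH\oplus\mathbb{R}e$, where
$\VV=\operatorname{span}(\nu,\xi)$ and $\HH$ is the horizontal lift of $TB$,
with complex structure $J$.

For orthonormal $U,U'\in\HH$, the formulas for warped products and circle
bundles \cite[Chapter 9]{be} give the sectional curvatures
\begin{gather*}
\sec(\nu,e)=-\frac{V''}{V},\qquad \sec(\nu,\xi)=-\frac{F''}{F},\qquad
\sec(\nu,U)=-\frac{r''}{r},\\
\sec(e,\xi)=-\frac{V'F'}{VF},\qquad \sec(e,U)=-\frac{V'r'}{Vr},\qquad
\sec(\xi,U)=\frac{F^2}{r^4}-\frac{F'r'}{Fr},\\
\sec(U,U')=\frac{\sec_B(U,U')-(r')^2}{r^2}
-\frac{3F^2}{r^4}\langle JU,U'\rangle^2 .
\end{gather*}
Let $W$ be the curvature tensor of $G_0$ minus that of constant curvature
$-1$, and let $w=\sec+1$ be its sectional curvature. By \eqref{ode},
\begin{equation}\label{table}
\begin{aligned}
w(\nu,\xi)&=m(2m+1)x+2m(m+1)xz,\\
w(\nu,U)=w(\xi,U)&=-mx-(m+1)xz,\\
w(\nu,e)=w(\xi,e)&=-mx,\qquad w(e,U)=x .
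\end{aligned}
\end{equation}
In orthonormal frames, the horizontal part of $W$ is
\begin{equation}\label{hor}
W|_\HH=x\,R_{1}+xz\,R_{\mathrm{FS}}+z\,(R_B-R_{\mathrm{FS}}),
\end{equation}
where $R_1$ has constant curvature $1$, $R_{\mathrm{FS}}$ has constant
holomorphic sectional curvature $4$, and $R_B$ is the curvature tensor of
$g_B$. The only other nonzero components come from the Codazzi equation of the
level sets of $r$. They are $W(\nu,\xi,U,U')$ and $W(\nu,U,\xi,U')$, which
equal, up to sign, $2\kappa\langle JU,U'\rangle$ and
$\kappa\langle JU,U'\rangle$, where
\begin{equation}\label{mixed}
\kappa=\frac F{r^2}\Bigl(\frac{F'}F-\frac{r'}r\Bigr)=(m+1)\,x\sqrt{z(1+z)} .
\end{equation}
The Ricci contraction of $W$ vanishes. Thus $\Ric=-nG_0$, the tensor $W$ is the
Weyl tensor, and $\Ro h=h+\Wo h$ for traceless $h$.

Decompose a traceless symmetric tensor orthogonally as $h=h_0+h_1$, where $h_0$
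is its component in the bundle $S^2_0\HH$ of traceless horizontal tensors.

\begin{Proposition}\label{weyl}
The operator $\Wo$ preserves this decomposition, and
\[
\langle\Wo h_1,h_1\rangle\le\tfrac12\,x\bigl[(n-2)(n+1)+n^2z\bigr]|h_1|^2 .
\]
If $n=4$ then $\langle\Wo h_0,h_0\rangle\le0$. If $n\ge6$ then
\[
\langle\Wo h_0,h_0\rangle\le\bigl[-x+2xz+(n-2)z\bigr]|h_0|^2 .
\]
\end{Proposition}

\begin{proof}
The components \eqref{mixed} are skew in $U,U'$. Together with \eqref{table}
and \eqref{hor}, this shows that $\Wo$ preserves $S^2_0\HH$ and each of the
five summands of its complement. These are $S^2_0\VV$, $\VV\odot e$,
$\HH\odot e$, $\VV\odot\HH$, and the plane $D$ of traceless tensors that are
scalar on each of $\VV$, $\HH$ and $\mathbb{R}e$. The bound claimed on these
summands is
\[
\Lambda=m(2m+3)x+2(m+1)^2xz .
\]

On the first three summands, $\Wo$ acts by $-w(\nu,\xi)$, $mx$ and $-x$. On
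$\VV\odot\HH$ its eigenvalues are at most $-w(\nu,U)+3\kappa$. As
$2\sqrt{z(1+z)}\le1+2z$, this is at most
$\frac12(5m+3)x+4(m+1)xz\le\Lambda$.

If $h\in D$ has the eigenvalues $\lambda_1,\lambda_2,\lambda_3$ on $\VV$,
$\HH$, $\mathbb{R}e$, then $\langle\Wo h,h\rangle$ equals
\[
x\bigl[4m^2(\lambda_1-\lambda_2)^2+2m(\lambda_1-\lambda_3)^2
-2m(\lambda_2-\lambda_3)^2\bigr]+4m(m+1)\,xz\,(\lambda_1-\lambda_2)^2 .
\]
Relative to $|h|^2=2\lambda_1^2+2m\lambda_2^2+\lambda_3^2$, the form in
brackets has the eigenvalue $m(2m+3)$ on the line $\lambda_2=\lambda_3$ of $D$,
and the eigenvalue $-1$ on the line $\lambda_1=0$. Also,
$|h|^2\ge\frac{2m}{m+1}(\lambda_1-\lambda_2)^2$. Hence
$\langle\Wo h,h\rangle\le\Lambda|h|^2$ on $D$.

On $S^2_0\HH$ we use \eqref{hor}. Here $\Ro_1=-1$, while $\Ro_{\mathrm{FS}}$
equals $2$ on $J$-invariant tensors and $-4$ on $J$-anti-invariant ones. If
$n=4$, only the latter occur and $R_B=R_{\mathrm{FS}}$, which proves the claim.

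In general, $\Ro_B$ annihilates the tensors pairing two different factors of
$B$. On a factor $\mathbb{CP}^j$, its eigenvalues are $n$ on the metric,
$n/(j+1)$ on traceless $J$-invariant tensors, and $-2n/(j+1)$ on
anti-invariant ones. Therefore $\Ro_B-\Ro_{\mathrm{FS}}\le\max(n-2,4)$ on
$S^2_0\HH$, and this maximum is $n-2$ for $n\ge6$.
\end{proof}

We will also use the function $\log r$, which is smooth on $X$. The volume
density of $G_0$ in the variable $r$ is $r^{n-1}$, so
\begin{equation}\label{logr}
|\nabla\log r|^2=(1+z)(1-x),\qquad \Delta\log r=n+(n-2)z+2xz .
\end{equation}

\section{A Hardy inequality for transverse traceless tensors}

Set
\[
\theta=\frac3{n+3},\qquad A_0=1+\frac9{n(2n+9)},\qquad A_1=1+\frac1n ,
\]
and note that $A_0<A_1$. For a tensor $T_{kij}$ symmetric in $i,j$, let
\[
\Phi(T)=|T|^2-\theta\,T_{kij}T_{ikj}.
\]

\begin{Lemma}\label{alg}
In a Euclidean space of dimension $n+1$, let $\nu$ be a unit vector and $h$ a
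traceless symmetric $2$-tensor. Put $\zeta=\frac{n+1}{n}|h(\nu,\cdot)|^2$. Then
$\zeta\le|h|^2$. If all traces of $T$ vanish, then for every
$\tau\in\mathbb{R}$,
\[
\Phi(T)+2\tau\langle T,\nu\otimes h\rangle\ \ge\
-\tau^2\bigl[A_0(|h|^2-\zeta)+A_1\zeta\bigr].
\]
\end{Lemma}

\begin{proof}
Write $T=S+C$, where $S$ is totally symmetric and the cyclic sum of $C$
vanishes. These parts are orthogonal and totally traceless, and
$C_{kij}C_{ikj}=-\frac12|C|^2$. Thus
\[
\Phi(T)=(1-\theta)|S|^2+(1+\theta/2)|C|^2 .
\]

Let $b=h(\nu,\cdot)$. The two corresponding parts of $\nu\otimes h$ have
squared norms $\frac13(|h|^2+2|b|^2)$ and $\frac23(|h|^2-|b|^2)$. Their traces
in $i,j$ are $\frac23b$ and $-\frac23b$. So their pure trace components are
\[
\frac{2(b_k\delta_{ij}+b_i\delta_{kj}+b_j\delta_{ki})}{3(n+3)}
\quad\text{and}\quad
-\frac{2b_k\delta_{ij}-b_i\delta_{kj}-b_j\delta_{ki}}{3n},
\]
with squared norms $\frac{4}{3(n+3)}|b|^2$ and $\frac2{3n}|b|^2$. The totally
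traceless components $S_*$ and $C_*$ therefore satisfy
\[
|S_*|^2=\frac13(|h|^2-\zeta)+\frac{n+1}{n+3}\,\zeta,\qquad
|C_*|^2=\frac23(|h|^2-\zeta).
\]
In particular $\zeta\le|h|^2$. Since
$\langle T,\nu\otimes h\rangle=\langle S,S_*\rangle+\langle C,C_*\rangle$,
completing both squares gives the lower bound
\[
-\tau^2\Bigl(\frac{|S_*|^2}{1-\theta}+\frac{|C_*|^2}{1+\theta/2}\Bigr),
\]
which is the stated expression.
\end{proof}

\begin{Proposition}\label{hardy}
Let $h=h_0+h_1\in H^1(X)$ be transverse traceless, and $\sigma$ a constant.
Then
\begin{multline*}
Q(h)\ge\int_X\Bigl(\sigma\Delta\log r+\frac{n-3}{n+3}\Bigr)|h|^2\\
-\sigma^2|\nabla\log r|^2\bigl(A_0|h_0|^2+A_1|h_1|^2\bigr)
-(2-\theta)\langle\Wo h,h\rangle .
\end{multline*}
\end{Proposition}

\begin{proof}
For compactly supported symmetric tensors, integration by parts and the Ricci
identity give Koiso's formula
\[
\int_X\nabla_kh_{ij}\nabla_ih_{kj}
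=\int_X|\dv h|^2+n|h|^2+\langle\Ro h,h\rangle .
\]
It extends to $H^1$ by density, since $X$ is complete with bounded curvature.
For transverse traceless $h$, the right side is
$\int(n+1)|h|^2+\langle\Wo h,h\rangle$. As $\theta(n+1)-2=(n-3)/(n+3)$,
\begin{equation}\label{Qtheta}
Q(h)=\int_X\Phi(\nabla h)+\frac{n-3}{n+3}|h|^2
-(2-\theta)\langle\Wo h,h\rangle .
\end{equation}

All traces of $T=\nabla h$ vanish, so Lemma \ref{alg} applies with
$\tau\nu=Z:=\sigma\nabla\log r$. Since $h(\nu,\cdot)=h_1(\nu,\cdot)$, the first
assertion of that lemma, applied to $h_1$, gives $\zeta\le|h_1|^2$. Hence
\[
\Phi(\nabla h)\ge-Z(|h|^2)-|Z|^2\bigl(A_0|h_0|^2+A_1|h_1|^2\bigr)
\]
almost everywhere. By \eqref{logr}, both $Z$ and $\dv Z$ are bounded, so
$-\int Z(|h|^2)=\int(\dv Z)|h|^2$. Now substitute in \eqref{Qtheta}.
\end{proof}

\section{Proof of Theorem \ref{B}}

We use Proposition \ref{hardy} with
\[
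\sigma=\frac{n^2-1}{n+2}=n-2+\frac3{n+2}.
\]
By Proposition \ref{weyl} and \eqref{logr},
\begin{equation}\label{P}
Q(h)\ge\int_XP_0|h_0|^2+P_1|h_1|^2,
\end{equation}
where
\begin{align*}
P_1={}&\sigma\bigl[n+(n-2)z+2xz\bigr]-A_1\sigma^2(1+z)(1-x)+\frac{n-3}{n+3}\\
&-\frac{2n+3}{2(n+3)}\,x\bigl[(n-2)(n+1)+n^2z\bigr].
\end{align*}
For $n=4$ we may take $P_0=P_1$, and for $n\ge6$ we take
\begin{align*}
P_0={}&\sigma\bigl[n+(n-2)z+2xz\bigr]-A_0\sigma^2(1+z)(1-x)+\frac{n-3}{n+3}\\
&-(2-\theta)\bigl[-x+2xz+(n-2)z\bigr].
\end{align*}

The function $P_1(x,z)$ is affine in each variable, so its minimum on
$[0,1]\times[0,\frac45]$ is attained at a vertex. The four values are
\begin{align*}
P_1(0,0)&=\frac{\sigma(n^2+n+1)}{n(n+2)}+\frac{n-3}{n+3},&
P_1(1,0)&=\frac{n(n^2+5n+12)}{2(n+2)(n+3)},\\
P_1(0,\tfrac45)&=\frac{\sigma(n^2-7n+9)}{5n(n+2)}+\frac{n-3}{n+3},&
P_1(1,\tfrac45)&=\frac{n(n^2-7n+36)}{10(n+2)(n+3)} .
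\end{align*}
The polynomial $n^2-7n+36$ has no real roots, and $n^2-7n+9>0$ for $n\ge6$.
For $n=4$ one has $P_1(0,\frac45)=9/112$. So all four values are positive, and
by \eqref{range}, $P_1$ has a positive lower bound on $X$.

Now let $n\ge6$, and write $A_0\sigma=n-2+\iota$. Since $\sigma<n$,
\[
0<\iota=\frac3{n+2}+\frac{9\sigma}{n(2n+9)}<\frac8{n+2}.
\]
Expanding, we find
\begin{align*}
P_0={}&\frac{n-3}{n+3}+\sigma(2-\iota)
-z\bigl[\sigma\iota+(2-\theta)(n-2)\bigr]\\
&+x\bigl[A_0\sigma^2+2-\theta\bigr]
+xz\bigl[A_0\sigma^2+2\sigma-2(2-\theta)\bigr].
\end{align*}
The last bracket is positive, and $n-2<\sigma$. Therefore
\begin{align*}
P_0&\ge\tfrac13+\sigma\bigl[2-\iota-(2+\iota)z+\sigma x\bigr]\\
&\ge\tfrac13+\frac{\sigma}{n+2}\bigl[2(n-2)-2(n+6)z+(n^2-1)x\bigr].
\end{align*}
By concavity $(8x)^{2/n}\le(n-2+16x)/n$, and $8^{2/n}\ge(n+4)/n$ because
$\log8>2$. Thus \eqref{range} gives
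\[
(n+6)z\le\frac{4(n+6)}{5(n+4)}\,(n-2+16x)\le n-2+16x .
\]
It follows that $P_0\ge\frac13+\frac{\sigma}{n+2}(n^2-33)x\ge\frac13$.

We conclude from \eqref{P} that $Q(h)\ge c_1\|h\|^2_{L^2}$ for some $c_1>0$.
Since the curvature is bounded, also
$Q(h)\ge\|\nabla h\|_{L^2}^2-c_2\|h\|_{L^2}^2$. A convex combination of these
two inequalities proves Theorem \ref{B}. \qed

\section{The action near the warped product}

In this section, unlabeled operators and norms refer to $g_0$ or $G_0$. Both
metrics are asymptotically hyperbolic, with smooth conformal compactifications
and defining function $1/V$. In particular they have bounded geometry. The
hypersurface $r=\rho$ of $X$ has area $O(\rho^n)$. Since $2\delta>n$, a
quantity of order $V^{-2\delta}$ is integrable on $X$, and its integral over
$r=\rho$ tends to zero. We use this repeatedly.

We need the following case of a theorem of Lee \cite[Theorem C]{lee}. Let $P$
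be a formally self-adjoint, geometric, elliptic operator of second order on
such a manifold, with $\|u\|_{L^2}\le C\|Pu\|_{L^2}$ for all compactly
supported $u$. Then $P:C^{l+2,\alpha}_\beta\to C^{l,\alpha}_\beta$ is an
isomorphism whenever $\beta$ lies strictly between the two characteristic
exponents nearest to half the dimension of the boundary. Here an exponent
$\beta$ corresponds to a solution of norm $V^{-\beta}$ of the model equation at
infinity. We apply this to two operators.

\begin{enumerate}
\item[(i)] The operator $\Delta-n$ on functions on $M$. Its exponents are $-1$
and $n$, so it is an isomorphism for $-1<\beta<n$.
\item[(ii)] The operator $Y\mapsto-\dv(L_YG_0)=\nabla^*\nabla Y-\nabla\dv Y+nY$
on vector fields on $X$. In the model $ds^2+e^{2s}dy^2$, its exponents are
$-1$ and $n+1$ on tangential fields, and $n/2\pm\sqrt{n^2/4+n}$ on normal
fields. So it is an isomorphism for $\beta=\delta$.
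\end{enumerate}

For a metric $G=G_0+\gamma$ on $X$ with $\gamma\in C^{2,\alpha}_\delta$ small,
put $\LL(G)=(R_G+n(n-1))\,dv_G$, and define the action
\begin{equation}\label{action}
\mathcal{S}(G)=\lim_{\rho\to\infty}\Bigl[\int_{r\le\rho}
\bigl(\LL(G)-\LL(G_0)\bigr)-\int_{r=\rho}(\dv\gamma-d\tr\gamma)(\nu)\Bigr].
\end{equation}
Since $\Ric=-nG_0$, the linearization of $\LL$ at $G_0$ is
$\dv(\dv\gamma-d\tr\gamma)\,dv_{G_0}$. Thus $\mathcal{S}(G)$ is the integral of
the Taylor remainder of $\LL$, which is $O(V^{-2\delta})$, and the limit exists.

\begin{Proposition}\label{max}
Suppose $G$ is sufficiently close to $G_0$ in $C^{2,\alpha}_\delta$, and
$R_G=-n(n+1)$. Then $\mathcal{S}(G)\le0$. If equality holds, then
$G=\varphi^*G_0$ for a diffeomorphism $\varphi$. If moreover $G$ is invariant
under translations in $t$, then $\varphi$ can be chosen to commute with them.
\end{Proposition}

\begin{proof}
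We first fix a gauge. For a small vector field $Y\in C^{3,\alpha}_\delta$, the
map $\varphi=\exp Y$ is a diffeomorphism. The map
\[
(Y,G)\mapsto\dv_{\varphi^*G_0}G\in C^{1,\alpha}_\delta
\]
is smooth, and its derivative in $Y$ at $(0,G_0)$ is the isomorphism (ii). By
the implicit function theorem, it has a unique small zero $Y$ for each $G$ near
$G_0$. By uniqueness, $Y$ is translation invariant if $G$ is. Write
\[
\widetilde G=(\varphi^{-1})^*G=G_0+\gamma .
\]
Then $\dv\gamma=0$, and $\epsilon=\|\gamma\|_{C^{2,\alpha}_\delta}$ tends to
zero as $G$ tends to $G_0$.

We claim that $\mathcal{S}(G)=\mathcal{S}(\widetilde G)$. We have
$\LL(G)=\varphi^*\LL(\widetilde G)$ and
$\LL(\widetilde G)=(-2n+O(V^{-\delta}))\,dv_{G_0}$. So passing from
$\widetilde G$ to $G$ changes the first integral in \eqref{action} by
\[
-2n\int_{r=\rho}\langle Y,\nu\rangle+o(1).
\]
On the other hand, $G-\widetilde G=L_YG_0+O(V^{-2\delta})$, together with first
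derivatives, and
\[
(\dv L_YG_0-d\tr L_YG_0)_j=\nabla^i(\nabla_iY_j-\nabla_jY_i)-2nY_j .
\]
The first term on the right has zero flux through a closed hypersurface. Hence
the second integral in \eqref{action} changes by the same amount, and the claim
follows.

Taylor expansion of $\LL$ now gives
\begin{equation}\label{taylor}
\mathcal{S}(\widetilde G)=\mathcal{S}_2(\gamma)
+O(\epsilon\|\gamma\|_{H^1}^2),
\end{equation}
where $\mathcal{S}_2$ is the quadratic part. After an integration by parts,
$\mathcal{S}_2$ is a bounded quadratic form on $H^1$. By the second variation
formula \cite[4.60]{be}, it equals $-Q/4$ on transverse traceless tensors.

It remains to see that $\gamma$ is nearly transverse traceless. Let
$u=\tr\gamma$. Since $\dv\gamma=0$ and $R_{\widetilde G}=R_{G_0}$, the
expansion of the scalar curvature gives
\[
|-\Delta u+nu|\le
C\bigl(|\gamma|^2+|\nabla\gamma|^2+|\gamma||\nabla^2\gamma|\bigr)
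\le C\epsilon\,(|\gamma|+|\nabla\gamma|).
\]
Multiplying by $|u|$ and integrating, we obtain
$\|u\|_{H^1}\le C\epsilon\|\gamma\|_{H^1}$.

Let a superscript $\circ$ denote the traceless part. The operator
\[
Y'\mapsto-\dv(L_{Y'}G_0)^\circ
=\nabla^*\nabla Y'-\tfrac{n-1}{n+1}\nabla\dv Y'+nY'
\]
is elliptic and coercive, so it is an isomorphism from $H^2$ to $L^2$. We can
therefore solve $\dv(L_{Y'}G_0)^\circ=\dv\gamma^\circ=-du/(n+1)$ with
$\|Y'\|_{H^2}\le C\|u\|_{H^1}$. The tensor $h=\gamma^\circ-(L_{Y'}G_0)^\circ$ is
transverse traceless, and
$\|\gamma-h\|_{H^1}\le C\epsilon\|\gamma\|_{H^1}$. For small $\epsilon$,
\eqref{taylor} and Theorem \ref{B} yield
\[
\mathcal{S}(G)\le-\tfrac14Q(h)+C\epsilon\|\gamma\|_{H^1}^2
\le-\tfrac c8\|\gamma\|_{H^1}^2 .
\]
If $\mathcal{S}(G)=0$, then $\gamma=0$, that is, $G=\varphi^*G_0$.
\end{proof}

For warped products, the action is related to the energy. Denote by
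$E_\rho(g)$ the integral in \eqref{energy}.

\begin{Lemma}\label{static}
Let $G=N^2dt^2+\hg$, where $\hg$ and $N$ are defined on $M$, and $\hg-g_0$ and
$N/V-1$ are small in $C^{2,\alpha}_\delta$. Then
\[
\mathcal{S}(G)=\lim_{\rho\to\infty}\Bigl[\int_{M\cap\{r\le\rho\}}
N\bigl(R_{\hg}+n(n-1)\bigr)dv_{\hg}-E_\rho(\hg)\Bigr].
\]
\end{Lemma}

\begin{proof}
Put $h=\hg-g_0$ and $v=N-V$. Since $R_G=R_{\hg}-2N^{-1}\Delta_{\hg}N$ and
$R_{g_0}=-n(n-1)$, the divergence theorem shows that the first integral in
\eqref{action} equals
\[
\int_{r\le\rho}N\bigl(R_{\hg}+n(n-1)\bigr)dv_{\hg}
-\int_{r=\rho}\bigl[2\,dv-2h(\nabla V,\cdot)+(\tr h)\,dV\bigr](\nu)+o(1),
\]
where the integrals are now taken in $M$. Up to terms of order $V^{-2\delta}$
we have $\gamma=2Vv\,dt^2+h$. So the second integral in \eqref{action} equals
\[
\int_{r=\rho}\bigl[V(\dv h-d\tr h)+h(\nabla V,\cdot)-2\,dv\bigr](\nu)+o(1).
\]
Subtracting gives the assertion.
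\end{proof}

\section{Proof of Theorem \ref{A}}\label{final}

Given $(g,K)$ and functions $N>0$ and $T$ on $M$, define
\[
\hg=g+N^2dT^2,\qquad
\II=\frac{N\nabla^g dT+dN\otimes dT+dT\otimes dN}{\sqrt{1+N^2|dT|_g^2}},
\]
\[
\mathsf{v}=\frac{N\nabla^gT}{\sqrt{1+N^2|dT|_g^2}},\qquad
\chi=(\II-K)(\mathsf{v},\cdot).
\]
We recall two facts from \cite{bk}. First, the graph $t=T$ in the spacetime
$-N^2dt^2+\hg$ has induced metric $g$ and, for a suitable choice of normal,
second fundamental form $\II$. Second, if the generalized Jang equation
$\tr_{\hg}(\II-K)=0$ holds, then so does the generalized Schoen--Yau identity.
In our normalization it reads
\begin{equation}\label{sy}
R_{\hg}+n(n-1)=2\bigl(\mu-\mathsf{J}(\mathsf{v})\bigr)+|\II-K|^2_{\hg}
+2|\chi|^2_{\hg}-\frac2N\dv_{\hg}(N\chi).
\end{equation}

We choose $N$ and $T$ by solving the system
\begin{equation}\label{system}
R_{\hg}-\frac{2\Delta_{\hg}N}{N}+n(n+1)=0,\qquad \tr_{\hg}(\II-K)=0 .
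\end{equation}
The unknowns are $N-V\in C^{2,\alpha}_{\delta-1}$ and
$VT\in C^{3,\alpha}_\delta$. The left sides depend smoothly on these and on
$(g,K)$, with values in $C^{0,\alpha}_\delta\times C^{1,\alpha}_\delta$. Since
$\Delta V=nV$, the pair $(N,T)=(V,0)$ is a solution for the data $(g_0,0)$. The
linearization in $(N,T)$ at this solution is
\[
(\dot N,\dot T)\mapsto
\bigl(-2V^{-1}(\Delta-n)\dot N,\ (\Delta-n)(V\dot T)\bigr),
\]
which is an isomorphism by (i). So for small $\varepsilon$ the system has a
unique solution near $(V,0)$, depending continuously on the data.

The first equation says that $G=N^2dt^2+\hg$ has scalar curvature $-n(n+1)$.
This metric is close to $G_0$ in $C^{2,\alpha}_\delta$, so
$\mathcal{S}(G)\le0$ by Proposition \ref{max}.

Now insert \eqref{sy} in Lemma \ref{static}. The form $\chi$, the tensor
$\hg-g$ and the first derivatives of the latter are all $O(V^{-2\delta})$.
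Hence the flux of $N\chi$ through $r=\rho$ tends to zero, and so does
$E_\rho(\hg)-E_\rho(g)$. We obtain
\begin{equation}\label{formula}
E(g)=-\mathcal{S}(G)+\int_MN\Bigl[2\bigl(\mu-\mathsf{J}(\mathsf{v})\bigr)
+|\II-K|^2_{\hg}+2|\chi|_{\hg}^2\Bigr]dv_{\hg}.
\end{equation}
As $|\mathsf{v}|_g<1$, the dominant energy condition makes the integrand
nonnegative. Thus $E(g)\ge0$.

Suppose $E(g)=0$. Then $K=\II$ and $\mathcal{S}(G)=0$. By Proposition
\ref{max}, $G=\varphi^*G_0$, where $\varphi$ commutes with translations in $t$.
The map $\varphi$ descends to an isometry $(M,\hg)\to(M,g_0)$ of the orbit
spaces. It preserves the length of $\partial_t$, and so pulls $V$ back to $N$.
Hence $-N^2dt^2+\hg$ is isometric to the soliton, and $(g,K)$ is the data
induced on the graph $t=T$. This completes the proof of Theorem \ref{A}. \qed

\appendix
\section{Maximal data with large conformal factor}

If $\tr K=0$, the dominant energy condition implies $R_g\ge-n(n-1)$, whatever
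the size of $K$. The following result applies to such data.

\begin{Theorem}
Suppose $q\ge3/2$, and let $g_1$ be sufficiently close to $g_0$ in
$C^{2,\alpha}_\delta$. Let $g=\psi^{-1}g_1$, where $\psi$ is any positive
function with $\psi-1\in C^{2,\alpha}_\delta$. If $R_g\ge-n(n-1)$, then
$E(g)\ge0$, and equality holds only if $g$ is isometric to $g_0$.
\end{Theorem}

\begin{proof}
The scalar curvatures are related by
\begin{equation}\label{conf}
R_g=\psi R_{g_1}+(n-1)\Delta_{g_1}\psi
-\frac{(n-1)(n+2)}{4\psi}|d\psi|^2_{g_1}.
\end{equation}
At $g_1=g_0$ and $\psi=1$, the linearization of the right side in $\psi$ is
$(n-1)(\Delta-n)$. By (i) and the implicit function theorem, a small conformal
change of $g_1$ achieves $R_{g_1}=-n(n-1)$, which we now assume.

Again by (i), there is a solution of $\Delta_{g_1}N=nN$ with $N/V-1$ small in
$C^{2,\alpha}_\delta$. The pair $(N,0)$ solves \eqref{system} for the data
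$(g_1,0)$, with $\hg=g_1$. So Section \ref{final} shows that $E(g_1)\ge0$, with
equality only if $g_1$ is isometric to $g_0$.

Since $g-g_1=(1-\psi)g_0+O(V^{-2\delta})$, together with first derivatives,
\begin{align*}
E_\rho(g)-E_\rho(g_1)
&=(n-1)\int_{r=\rho}\bigl[V\,d\psi-(\psi-1)\,dV\bigr](\nu)+o(1)\\
&=(n-1)\int_{r\le\rho}N(\Delta_{g_1}-n)(\psi-1)\,dv_{g_1}+o(1).
\end{align*}
By \eqref{conf}, this gives
\[
E(g)=E(g_1)+\int_MN\Bigl[R_g+n(n-1)
+\frac{(n-1)(n+2)}{4\psi}|d\psi|_{g_1}^2\Bigr]dv_{g_1}\ \ge\ 0 .
\]
Equality forces $\psi=1$ and $E(g_1)=0$.
\end{proof}

\end{document}
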